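\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\loc}{\mathrm{loc}}

\title[On the persistence of hyperbolicity]{On the persistence of hyperbolicity in holomorphic families of automorphisms of $\C^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

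\begin{document}

\begin{abstract}
We prove a $\lambda$-lemma for hyperbolic sets of automorphisms of $\C^k$. It follows that weak stability preserves hyperbolicity for regular polynomial automorphisms in every dimension. In dimension two, it also shows that the substantiality assumption is not needed for the persistence of saddles, as conjectured in \cite{CD}.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a connected complex manifold. A \emph{holomorphic family of automorphisms of $\C^k$} over $M$ is a biholomorphism $f(\la,z)=(\la,f_\la(z))$ of $M\times\C^k$. It acts on holomorphic maps $\gamma:M\to\C^k$ by $(\F\gamma)(\la):=f_\la(\gamma(\la))$.

By a \emph{basic set} we mean an infinite compact invariant set which is uniformly hyperbolic, locally maximal and topologically mixing. A basic set of $f_{\la_0}$ persists for $\la$ close to $\la_0$. We are interested in its persistence over the whole of $M$, which can be understood in three ways.

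\begin{definition}
Let $\La$ be a basic set of $f_{\la_0}$. A \emph{branched motion} of $\La$ is a locally bounded set $\G$ of holomorphic maps $M\to\C^k$ such that $\F(\G)=\G$ and $\{\gamma(\la_0):\gamma\in\G\}$ is a dense subset of $\La$.

The set $\La$ is \emph{weakly stable} if it has a branched motion $\G$ passing through all its periodic points, such that $\gamma(\la)$ is a saddle periodic point of $f_\la$ for all $\gamma\in\G$ and $\la\in M$.

It is \emph{stable} if there is a continuous map $(\la,\xi)\mapsto h_\la(\xi)$ on $M\times\La$, holomorphic in $\la$, such that $h_{\la_0}$ is the identity and each $h_\la$ conjugates $f_{\la_0}|_\La$ to the restriction of $f_\la$ to a basic set.
\end{definition}

Thus weak stability only concerns the cycles, taken one at a time. Stability also forbids collisions between the moving points, and requires the stable and unstable directions to remain uniformly transverse.

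For rational maps, collisions are excluded by the $\la$-lemma of Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich \cite{Lyu}, and a stable family which contains a hyperbolic map consists of hyperbolic maps. The $\la$-lemma fails for general families of graphs in $M\times\C^k$ when $k\ge2$. This led Dujardin and Lyubich \cite{DL} to base the stability theory of polynomial automorphisms of $\C^2$ on branched motions of the Julia set $J^*$. They proved that such a motion exists if and only if the cycles do not bifurcate. Berger and Dujardin \cite[Theorem C]{BD} then showed that it preserves uniform hyperbolicity on $J^*$. An analogous statement for polynomial skew products is due to Astorg and Bianchi \cite{AB}.

Two questions remained. First, the proof in \cite{BD} applies quasiconformal methods inside stable and unstable manifolds, which must therefore be curves. To our knowledge, it was not known whether weak stability preserves hyperbolicity for automorphisms of $\C^k$ with $k\ge3$. Second, both \cite{DL} and \cite{BD} assume the family to be \emph{substantial}, that is, dissipative or free of certain persistent relations between multipliers. This excludes, for instance, all families of Jacobian $1$. Cantat and Dujardin \cite[\S2.2]{CD} conjecture that the assumption is superfluous.

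\medskip

We settle both questions by means of two statements which hold for any family, polynomial or not. Let us call a basic set $\La$ \emph{Zariski dense} if, for every periodic point $q\in\La$, no non-zero germ of holomorphic function on $W^u_\loc(q)$ at $q$ vanishes on $\La\cap W^u_\loc(q)$, and if the same is true for $W^s_\loc(q)$. This is automatic when $k=2$, since these manifolds are then curves in which $\La$ accumulates at $q$. Section \ref{SecProp} contains the proof of the following.

\begin{proposition}\label{PropSaddle}
A Zariski dense basic set which admits a branched motion is weakly stable.
\end{proposition}

Some assumption is needed here, as is shown by the product of a horseshoe with the fixed point of $w\mapsto\la w$, $\la\in\C^*$. None is needed in our main result, which is proved in Section \ref{SecMain}.

\begin{theorem}\label{ThmMain}
In a holomorphic family of automorphisms of $\C^k$, every weakly stable basic set is stable.
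\end{theorem}

Together, these statements form a $\la$-lemma: a branched motion of a Zariski dense basic set has no collisions, and moves it through basic sets.

In Section \ref{SecReg} we apply them to the regular polynomial automorphisms of Sibony \cite{Sib}, which generalize H\'enon maps. Such a map is said to be \emph{hyperbolic} if the support $J^*$ of its equilibrium measure is a uniformly hyperbolic set. A longer list of equivalent conditions is given in Theorem \ref{ThmFull}.

\begin{theorem}\label{ThmReg}
Let $f$ be a holomorphic family of regular automorphisms of $\C^k$ over $M$, with $\deg f_\la$ and $\deg f_\la^{-1}$ constant.
\begin{itemize}
\item[1)] If $f_{\la_0}$ is hyperbolic and $J^*_{\la_0}$ admits a branched motion, then every $f_\la$ is hyperbolic and the maps $f_\la|_{J^*_\la}$ are topologically conjugate.
\item[2)] If $M$ is Stein, then the hyperbolic parameters form a Stein open subset of $M$.
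\end{itemize}
\end{theorem}

We also obtain the conjectured equivalence of the six stability conditions listed in \cite[\S2.2]{CD}.

\begin{corollary}\label{CorCD}
Let $f$ be any holomorphic family of polynomial automorphisms of $\C^2$ of dynamical degree $d\ge2$. If the saddles of $f_{\la_0}$ can be followed holomorphically as periodic points along all paths in $M$, then they remain saddles throughout. This is the case when $J^*$ moves under a branched holomorphic motion in the sense of \cite{DL}.
\end{corollary}

Our method needs uniform hyperbolicity at one parameter. It does not decide whether the motion of $J^*$ is unbranched in a weakly stable family without hyperbolic members.

\section{Branched motions and invariant splittings}\label{SecPrel}

We use the following classical facts about a compact hyperbolic set $\La$ of $f_{\la_0}$ (see \cite{KH}). There are neighbourhoods $N$ of $\La$ and $V$ of $\la_0$, and constants $\varepsilon,C>0$ and $0<\theta<1$, such that:
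\begin{itemize}
\item[(H1)] for $\la\in V$, the compact $f_\la$-invariant subsets of $N$ are hyperbolic, with uniform constants;
\item[(H2)] for $\la\in V$, two $f_\la$-orbits $(z_i)$, $(z'_i)$ in $N$ which are $\varepsilon$-close for $|i|\le n$ satisfy $|z_0-z_0'|\le C\theta^n$;
\item[(H3)] if $\La$ is a basic set, there is $n_0$ such that for all $\xi\in\La$ and $n\ge1$, some fixed point $\xi_n\in\La$ of $f_{\la_0}^{2n+n_0}$ satisfies $|\xi_n-\xi|\le C\theta^n$.
\end{itemize}

We also use the \emph{two constants theorem}. Given a non-empty open set $V$ and a compact set $Q$ in a connected complex manifold, there are a compact set $Q'$ and $\tau>0$ with the following property: a plurisubharmonic function which is $\le0$ on $Q'$ and $\le-t$ on $V$, with $t\ge 0$, is $\le-\tau t$ on $Q$.

Until the end of Section \ref{SecMain}, $\La$ is a basic set of $f_{\la_0}$ with a branched motion $\G$, and $g:=f_{\la_0}|_\La$. By Montel's theorem, the closure $\overline\G$ is compact for locally uniform convergence. It is $\F$-invariant and its values at $\la_0$ fill $\La$. The uniqueness in the next lemma is the expansivity argument of \cite[Lemma 4.10]{DL}.

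\begin{lemma}\label{LemGraphs}
For each $\xi\in\La$ there is a unique $\gamma_\xi\in\overline\G$ with $\gamma_\xi(\la_0)=\xi$, and $\F\gamma_\xi=\gamma_{g\xi}$. For every compact set $Q\subset M$ there are $C,\alpha>0$ such that
\begin{equation}\label{Holder}
|\gamma_\xi(\la)-\gamma_{\xi'}(\la)|\le C|\xi-\xi'|^\alpha\qquad(\la\in Q,\ \xi,\xi'\in\La).
\end{equation}
\end{lemma}

\begin{proof}
By equicontinuity we may shrink $V$ so that $\gamma(\la)\in N$ and $|\gamma(\la)-\gamma(\la_0)|<\varepsilon/3$ for all $\gamma\in\overline\G$ and $\la\in V$. Let $L_0>1$ be a Lipschitz constant of $g^{\pm1}$. If $\gamma,\gamma'\in\overline\G$ satisfy $|\gamma(\la_0)-\gamma'(\la_0)|\le L_0^{-n}\varepsilon/3$, then (H2) gives $|\gamma-\gamma'|\le C\theta^n$ on $V$. As $\overline\G$ is locally bounded, the two constants theorem applied to $\log|\gamma-\gamma'|$ gives $|\gamma-\gamma'|\le C'\theta^{\tau n}$ on $Q$. All the assertions follow.
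\end{proof}

We set $h_\la(\xi):=\gamma_\xi(\la)$ and $\La_\la:=h_\la(\La)$. The set
$$\Omega:=\{\la\in M:\La_\la\text{ is a hyperbolic set of }f_\la\}$$
contains $\la_0$ and is open by (H1).

\begin{lemma}\label{LemOmega}
For $\la\in\Omega$, the map $h_\la$ is injective and $\La_\la$ is a basic set.
\end{lemma}

\begin{proof}
The proof of uniqueness above only uses that the values of $\overline\G$ at the base parameter form a hyperbolic set. It therefore applies at $\la$, and $h_\la$ is a conjugacy. A hyperbolic set is locally maximal if and only if it has the shadowing property. This property and mixing are both invariant under conjugacy.
\end{proof}

For $n\in\mathbb Z$ we write $A^n_\la(\xi):=Df_\la^n(\gamma_\xi(\la))$. This is a H\"older cocycle over $g$, generated by $A_\la:=A^1_\la$. A \emph{splitting} of $A_\la$ is a map $P$ from $\La$ to the $k\times k$ matrices such that
$$P(\xi)^2=P(\xi),\qquad A_\la(\xi)P(\xi)=P(g\xi)A_\la(\xi).$$
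We say that it has \emph{rate} $c>0$ if there is a constant $C_0$ such that
\begin{equation}\label{Rate}
\|A_\la^n(\xi)P(\xi)\|+\|A_\la^{-n}(\xi)(I-P(\xi))\|\le C_0e^{-cn}\qquad(n\ge0,\ \xi\in\La).
\end{equation}

Rates can be read on periodic orbits, thanks to the following theorem of Kalinin \cite[Theorem 1.3]{Kal}.

\begin{theorem}\label{ThmKal}
Let $B$ be a H\"older cocycle of invertible matrices over a basic set. Assume that, for every periodic point $\xi$ of period $n$, the eigenvalues of $B^n(\xi)$ have modulus at most $e^{n\chi}$. Then $\sup_\xi\|B^n(\xi)\|=O(e^{n\chi'})$ for every $\chi'>\chi$.
\end{theorem}

\begin{lemma}\label{LemSplit}
Let $Q\subset M$ be compact. There is $\kappa>0$ such that the following holds for every $\la\in Q$ and every splitting $P$ of $A_\la$.
\begin{itemize}
\item[1)] If $P$ satisfies \eqref{Rate}, then it is $\kappa c$-H\"older, with a constant depending only on $Q$, $c$ and $C_0$.
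\item[2)] Assume that $P$ is H\"older and that, whenever $g^n\xi=\xi$, the matrices $A^n_\la(\xi)P(\xi)$ and $A_\la^{-n}(\xi)(I-P(\xi))$ have spectral radius at most $e^{-cn}$. Then $P$ has rate $c/2$.
\end{itemize}
\end{lemma}

\begin{proof}
1) By \eqref{Holder} there are $C,L>1$, depending only on $Q$, such that
$$\|A^{\pm m}_\la(\xi)-A^{\pm m}_\la(\xi')\|\le CL^m|\xi-\xi'|^\alpha\qquad(m\ge0).$$
Assume that $0<|\xi-\xi'|\le1$ and let $m$ be the largest integer with $L^m|\xi-\xi'|^\alpha\le1$. Write $P=P(\xi)$ and $P'=P(\xi')$. We have
$$(I-P')P=\big[A_\la^{-m}(g^m\xi')(I-P(g^m\xi'))\big]\,\big[A_\la^m(\xi')P\big].$$
The first factor has norm at most $C_0e^{-cm}$. The second one has norm at most $C_0+CC_0$, as one sees by comparing it with $A^m_\la(\xi)P$. Reversing time gives the same bound for $P'(I-P)$. Since $P-P'=(I-P')P-P'(I-P)$, the assertion holds with $\kappa=\alpha/\log L$.

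2) For $\eta>0$ set $B:=A_\la(P+\eta(I-P))$, so that $B^n=A^n_\la(P+\eta^n(I-P))$. If $\eta$ is small, Theorem \ref{ThmKal} applies with $\chi=-c$. It gives $\|A^n_\la P\|=\|B^nP\|=O(e^{-cn/2})$. The other estimate is obtained in the same way over $g^{-1}$.
\end{proof}

\section{Proof of Proposition \ref{PropSaddle}}\label{SecProp}

We use an argument of Berteloot and Buff \cite[Section 3]{BB}, see also \cite{BJX}: backward orbits which converge to a cycle near $\la_0$ do so for all parameters, so that a loss of expansion would confine them to a proper analytic set. For endomorphisms of $\mathbb P^k$ this contradicts the regularity of the equilibrium measure. Here we only have information at $\la_0$, and we carry the contradiction back to that parameter by Fredholm theory.

Let $q\in\La$ be periodic. Passing to an iterate, we assume that $q$ is fixed, so that $q_\la:=\gamma_q(\la)$ is fixed by $f_\la$ for every $\la$. Let $U$ be the component containing $\la_0$ of the set of parameters for which $q_\la$ is a saddle. We have to prove that $U=M$. Suppose that there is $\la_1\in\partial U$, and let $Q$ be a compact neighbourhood of $\la_1$.

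Set $E:=\La\cap W^u_\loc(q)$ and $E_m:=g^{-m}(E)$. We choose $W^u_\loc(q)$ so that the sets $E_m$ decrease; they form a basis of neighbourhoods of $q$ in $E$. By \eqref{Holder} there is $0<b<1$ such that
\begin{equation}\label{Back}
|\gamma_{g^{-n}\xi}(\la)-q_\la|\le Cb^n\qquad(n\ge0,\ \xi\in E,\ \la\in Q).
\end{equation}
We take $b$ so that the analogous estimate holds for forward orbits in $\La\cap W^s_\loc(q)$. Some multiplier of $q_{\la_1}$ has modulus $1$. After exchanging $f$ and $f^{-1}$ if necessary, there is therefore a non-empty open set $U'\subset U\cap Q$ on which $q_\la$ has a multiplier with modulus in $(1,1/b)$.

Let us describe the situation near any $\la_*\in U$. The local unstable manifolds of $q_\la$ can be identified with a ball $\B$ centred at $0$, holomorphically in $\la$, so that $f_\la^{-1}$ becomes a map $G_\la$ with $|G_\la(x)|\le r|x|$ for some $r<1$. An estimate like \eqref{Back} holds on every compact set. Hence, for some $m_0$ and all $\xi\in E_{m_0}$, the point $\gamma_\xi(\la)$ lies in this local unstable manifold and has a coordinate $x_\xi(\la)\in\frac12\B$, holomorphic in $\la$.

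Let $\pi_\la$ be the characteristic polynomial of $DG_\la(0)$, and set $T_\la\varphi:=\varphi\circ G_\la$. We denote by $Z$ the set of $\la\in U$ for which there are a non-zero holomorphic germ $\varphi$ at $0$ and an integer $m\ge m_0$ such that
\begin{equation}\label{Exc}
\pi_\la(T_\la)\varphi=0\qquad\text{and}\qquad\varphi(x_\xi(\la))=0\ \text{ for all }\xi\in E_m.
\end{equation}
This definition does not depend on the coordinates. Since $\La$ is Zariski dense, $\la_0\notin Z$. As $U$ is connected, a contradiction will follow once we know that $Z$ is analytic and contains $U'$.

\medskip

\emph{The set $Z$ is analytic.} We work near $\la_*\in U$. Since $\pi_\la(0)\neq0$, the first equation in \eqref{Exc} expresses $\varphi$ as a linear combination of the functions $\varphi\circ G_\la^i$ with $i\ge1$. Using it repeatedly, we see that $\varphi$ extends to an element of $H^\infty(\B)$ and that it vanishes at $x_\xi(\la)$ for all $\xi\in E_{m_0}$. So $\la\in Z$ if and only if the operator
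$$S_\la:H^\infty(\B)\to H^\infty(\B)\times\ell^\infty(E_{m_0}),\qquad
S_\la\varphi:=\Big(\pi_\la(T_\la)\varphi,\ \big(\varphi(x_\xi(\la))\big)_\xi\Big)$$
is not injective. The operators $T_\la$ and $S_\la$ depend holomorphically on $\la$. Moreover $T_\la$ is compact, so that $\pi_\la(T_\la)$ is Fredholm.

Let $H_0$ be the finite dimensional kernel of $\pi_{\la_*}(T_{\la_*})$, let $H_1$ be a closed complement of $H_0$, and let $\Pi$ be a bounded projection onto the range of $\pi_{\la_*}(T_{\la_*})$. For $\la$ near $\la_*$, the operator $\Pi\,\pi_\la(T_\la)$ is an isomorphism from $H_1$ onto this range. Its kernel, which contains that of $S_\la$, is thus the image of a linear injection $i_\la:H_0\to H^\infty(\B)$ depending holomorphically on $\la$. Hence $\la\in Z$ if and only if $S_\la i_\la$ has rank less than $\dim H_0$. This is an analytic condition.

\medskip

\emph{The set $Z$ contains $U'$.} For $\la\in U'$, the matrix $DG_\la(0)$ has an eigenvalue $a$ with $b<|a|<1$. The differential of $T_\la\varphi-a\varphi$ at $0$ is $d\varphi(0)\circ(DG_\la(0)-a)$, so that $T_\la-a$ is not onto. By the Fredholm alternative, there is a non-zero $\varphi\in H^\infty(\B)$ with $\varphi\circ G_\la=a\varphi$. Then $\varphi(0)=0$ and $\pi_\la(T_\la)\varphi=\pi_\la(a)\varphi=0$. For $\xi\in E_{m_0}$, the estimate \eqref{Back} gives
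$$|\varphi(x_\xi(\la))|=|a|^{-n}\,|\varphi(x_{g^{-n}\xi}(\la))|\le C'(b/|a|)^n\longrightarrow0.$$
Thus $\la\in Z$. \qed

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

We now assume that $\gamma_\xi(\la)$ is a saddle for every periodic point $\xi\in\La$ and every $\la\in M$. By Lemma \ref{LemOmega}, it suffices to prove that $\Omega=M$.

Suppose that this is not the case. Then some embedded holomorphic disc $\Delta\Subset M$ meets both $\Omega$ and its complement. Let $\Omega'$ be a component of $\Omega\cap\Delta$ and let $\la_1\in\Delta$ be a boundary point of $\Omega'$, so that $\la_1\notin\Omega$. We apply the results of Section \ref{SecPrel} with $Q:=\overline\Delta$.

On $\Omega'$, the hyperbolic splitting is the limit of the splittings of the cycles. The hyperbolicity constants may blow up near $\la_1$, but we shall see that the exponential speed of this convergence does not degenerate. Subharmonicity will then force the convergence on a full neighbourhood of $\la_1$.

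\medskip

\emph{Step 1: bounds on the cycles.} Let $g^n\xi=\xi$. The stable projector
$$P_\la(\xi):=\frac1{2i\pi}\int_{|t|=1}\big(t-A^n_\la(\xi)\big)^{-1}dt$$
is holomorphic on $M$. Let $\rho$ denote the spectral radius. By Vesentini's theorem \cite[Theorem 6.4.2]{Ran}, the functions
$$\frac1n\log\rho\big(A^n_\la(\xi)P_\la(\xi)\big)\qquad\text{and}\qquad\frac1n\log\rho\big(A^{-n}_\la(\xi)(I-P_\la(\xi))\big)$$
are plurisubharmonic. They are negative on $M$. By (H1) they are, on a fixed neighbourhood of $\la_0$, bounded from above by a negative constant independent of $\xi$ and $n$. The two constants theorem provides $c>0$, independent of $\xi$ and $n$, such that
\begin{equation}\label{Gap}
\rho\big(A^n_\la(\xi)P_\la(\xi)\big)\le e^{-cn},\qquad\rho\big(A^{-n}_\la(\xi)(I-P_\la(\xi))\big)\le e^{-cn}\qquad(\la\in Q).
\end{equation}
In particular $|\det(t-A_\la^n(\xi))|\ge(1-e^{-c})^k$ when $|t|=1$. As $A_\la$ is bounded on $Q\times\La$, Cramer's rule gives a constant $C_1$ such that
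\begin{equation}\label{Crude}
\|P_\la(\xi)\|\le e^{C_1n}\qquad(\la\in Q,\ g^n\xi=\xi).
\end{equation}

\emph{Step 2: a uniform H\"older exponent on $\Omega'$.} For $\la\in\Omega'$ and any $\xi\in\La$, let $P_\la(\xi)$ be the projector onto the stable space at $\gamma_\xi(\la)$ along the unstable one. This splitting agrees with the previous definition at periodic points. It has some positive rate, and is therefore H\"older by the first part of Lemma \ref{LemSplit}. By \eqref{Gap} and the second part, it has rate $c/2$. Using the first part again, we get
\begin{equation}\label{Unif}
\|P_\la(\xi)-P_\la(\xi')\|\le C(\la)\,|\xi-\xi'|^\beta\qquad(\la\in\Omega',\ \xi,\xi'\in\La),
\end{equation}
where $\beta:=\kappa c/2$ does not depend on $\la$.

\medskip

\emph{Step 3: extension across $\la_1$.} For every $\xi\in\La$, choose periodic points $\xi_n$ as in (H3). Define $\sigma>0$ by $\theta^\beta=e^{-2\sigma}$ and set, for $\la\in\Delta$,
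$$u_n(\la):=\max\Big\{-2\sigma,\ \max_{\xi\in\La}\ \frac1n\log\|P_\la(\xi_{n+1})-P_\la(\xi_n)\|\Big\}.$$
Only finitely many pairs $(\xi_n,\xi_{n+1})$ occur for each $n$, so that $u_n$ is subharmonic. By \eqref{Crude}, the sequence $(u_n)$ is uniformly bounded. The upper semicontinuous regularization $u$ of $\limsup_nu_n$ is thus subharmonic on $\Delta$. By \eqref{Unif} and (H3), it equals $-2\sigma$ on the open set $\Omega'$.

A connected subset of $\C$ with more than one point is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ran}. Therefore
$$u(\la_1)=\limsup_{\Omega'\ni\la\to\la_1}u(\la)=-2\sigma.$$
By upper semicontinuity and Hartogs' lemma, there is a disc $\Delta_1\subset\Delta$ centred at $\la_1$ on which $u_n\le-\sigma$ for all large $n$. Hence $P_\la(\xi_n)$ converges uniformly on $\Delta_1\times\La$. Its limit $\widetilde P_\la(\xi)$ is bounded, holomorphic in $\la$, and equal to $P_\la(\xi)$ for $\la\in\Omega'\cap\Delta_1$.

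\medskip

\emph{Step 4: hyperbolicity at $\la_1$.} By analytic continuation from $\Omega'\cap\Delta_1$, the map $\widetilde P_\la$ is a splitting of $A_\la$ for every $\la\in\Delta_1$, and it agrees with $P_\la$ at periodic points. On a small disc contained in $\Omega'\cap\Delta_1$, it is H\"older in $\xi$ with uniform constants, by (H1) and the first part of Lemma \ref{LemSplit}. Since it is bounded on $\Delta_1\times\La$, the two constants theorem applied to $\log\|\widetilde P_\la(\xi)-\widetilde P_\la(\xi')\|$ shows that $\widetilde P_{\la_1}$ is H\"older.

It now follows from \eqref{Gap} and the second part of Lemma \ref{LemSplit} that $\widetilde P_{\la_1}$ has rate $c/2$. In particular, the range and the kernel of $\widetilde P_{\la_1}(\xi)$ consist of the tangent vectors at $\gamma_\xi(\la_1)$ whose forward, respectively backward, orbit is bounded. They thus depend only on the point $\gamma_\xi(\la_1)$, and they make $\La_{\la_1}$ a hyperbolic set. This contradicts $\la_1\notin\Omega$. \qed

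\section{Proofs of Theorem \ref{ThmReg} and Corollary \ref{CorCD}}\label{SecReg}

A polynomial automorphism $F$ of $\C^k$, with $d_\pm:=\deg F^{\pm1}\ge2$, is \emph{regular} if the homogeneous parts of top degree of $F$ and $F^{-1}$ have no common zero other than $0$. There is then an integer $1\le p\le k-1$ such that $d_+^p=d_-^{k-p}$. The set $K$ of points with bounded full orbit is compact. It carries the equilibrium measure $\mu$, which is mixing and has maximal entropy $p\log d_+$ \cite{Sib,GS}. By a theorem of De Th\'elin \cite{DT}, no other invariant probability measure has this entropy.

In a family with constant degrees, the sets $K_\la$ are locally uniformly bounded. Indeed, regularity gives $\max(|f_\la(z)|,|f_\la^{-1}(z)|)>2|z|$ for $|z|\ge R$, with $R$ locally uniform in $\la$, so that bounded orbits stay in the ball of radius $R$.

The first assertion of Theorem \ref{ThmReg} is the implication $5)\Rightarrow1),2)$ below, whose proof does not use simple connectedness.

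\begin{theorem}\label{ThmFull}
Let $f$ be a holomorphic family of regular automorphisms of $\C^k$, with constant degrees, over a simply connected manifold $M$. Assume that $f_{\la_0}$ is hyperbolic. The following conditions are equivalent:
\begin{itemize}
\item[1)] every $f_\la$ is hyperbolic,
\item[2)] the sets $J^*_\la$ move under a holomorphic motion which conjugates the dynamics,
\item[3)] all the periodic points of $J^*_{\la_0}$ can be followed holomorphically over $M$ as saddles,
\item[4)] a set of periodic points which is dense in $J^*_{\la_0}$ can be followed holomorphically over $M$ as periodic points,
\item[5)] $J^*_{\la_0}$ admits a branched motion.
\end{itemize}
\end{theorem}

Two lemmas show that the previous sections apply to $J^*$.

\begin{lemma}\label{LemBasic}
If the regular automorphism $F$ is hyperbolic, then $J^*$ is a basic set.
\end{lemma}

\begin{proof}
The map $F|_{J^*}$ is topologically mixing because $\mu$ is mixing. Let $L$ be a Lipschitz constant of $F$ near $J^*$, and let $X\subset J^*$ be a finite $\delta$-dense set, with $\delta$ small. The sequences $(x_i)\in X^{\mathbb Z}$ such that $|F(x_i)-x_{i+1}|\le2(L+1)\delta$ form a mixing subshift of finite type. The shadowing lemma maps it equivariantly onto a hyperbolic set $\La'$, which contains every orbit staying $\delta$-close to $J^*$.

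The system $F|_{\La'}$ is expansive and, being a factor of this subshift, has the specification property. By Bowen's theorem \cite{Bow}, it has a unique measure of maximal entropy, whose support is $\La'$. This measure must be $\mu$. Hence $\La'=J^*$, and $J^*$ is locally maximal.
\end{proof}

\begin{lemma}\label{LemZar}
A basic set $\La$ of a regular automorphism $F$ is Zariski dense as soon as
$$h_{\rm top}(F|_\La)>\max\{(p-1)\log d_+,\ (k-p-1)\log d_-\}.$$
This applies to $J^*$ when $F$ is hyperbolic.
\end{lemma}

\begin{proof}
We use Gromov's volume argument \cite{Gro}. Let $q\in\La$ be periodic and let $B$ be a small ball centred at $q$. Suppose that a neighbourhood $E\subset\frac12B$ of $q$ in $\La\cap W^u_\loc(q)$ lies in an analytic subset $Y$ of $B$ of pure dimension $r$. We claim that $h_{\rm top}(F|_\La)\le r\log d_+$.

Since $\La$ is mixing, a large iterate of $E$ meets all the local stable manifolds of $\La$ of any prescribed size. So $E$ carries the whole entropy of $\La$. Consider an $(n,\eta)$-separated subset of $E$ with $\nu$ elements, $\eta$ being small. Their orbits are the centres of disjoint balls of radius $\eta/2$ in $(\C^k)^n$. By Lelong's inequality, the volume of the analytic set $\{(z,F(z),\dots,F^{n-1}(z)):z\in Y\}$ in each of these balls is bounded from below independently of $n$. As the Euclidean and Fubini--Study metrics are comparable near $\La$, we get
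$$\nu\le C\int_{Y\cap\frac34B}(dd^cv_n)^r,\qquad v_n:=\sum_{i=0}^{n-1}\log(1+|F^i|^2).$$
We have $0\le v_n\le C'd_+^n$ on $B$. The Chern--Levine--Nirenberg inequality gives $\nu=O(d_+^{rn})$, which proves the claim.

The assumption on the entropy thus forces $r\ge p$. In the same way, an analytic set containing $\La\cap W^s_\loc(q)$ near $q$ has dimension at least $k-p$. Applied to the local manifolds themselves, this shows that their dimensions are $p$ and $k-p$. Applied to the zero set of a non-zero germ on either of them, it gives the Zariski density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFull}]
We begin with an observation. If $h$ conjugates $f_\la|_{J^*_\la}$ to $f_{\la'}$ on a compact set, then $h_*\mu_\la$ has entropy $p\log d_+$. It is therefore equal to $\mu_{\la'}$, and $h(J^*_\la)=J^*_{\la'}$.

$1)\Rightarrow2),3)$. Near each parameter $\la$, the hyperbolic set $J^*_\la$ has a unique continuation, which is a holomorphic motion through hyperbolic sets conjugating the dynamics \cite{Jon}. By the observation, it is a motion of the Julia sets. These local motions glue together since $M$ is simply connected.

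$2)\Rightarrow4)$ and $3)\Rightarrow4)$ hold because periodic points are dense in the basic set $J^*_{\la_0}$.

$4)\Rightarrow5)$. The given continuations and their iterates take their values in the sets $K_\la$. They are thus locally bounded and form a branched motion.

$5)\Rightarrow1),2)$. By Lemmas \ref{LemBasic} and \ref{LemZar}, $J^*_{\la_0}$ is a Zariski dense basic set. It is stable by Proposition \ref{PropSaddle} and Theorem \ref{ThmMain}. By the observation, the basic set $h_\la(J^*_{\la_0})$ is $J^*_\la$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmReg}]
The set $\mathscr H$ of hyperbolic parameters is open, by the local continuation used above. There is nothing more to prove if $\dim M=1$.

Otherwise, consider an embedded polydisc $D\subset M$ whose standard Hartogs figure $H$ is contained in $\mathscr H$, and pick $\la_0\in H$. As $H$ is simply connected, the periodic points of $J^*_{\la_0}$ can be followed over $H$. By Hartogs' theorem these holomorphic maps extend to $D$, and they remain periodic by analytic continuation. The implication $4)\Rightarrow1)$ gives $D\subset\mathscr H$. Thus $\mathscr H$ is locally pseudoconvex. A locally pseudoconvex open subset of a Stein manifold is Stein, by the theorem of Docquier and Grauert \cite{DG}.
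\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCD}]
We may replace $M$ by its universal cover. The sets $K_\la$ are locally uniformly bounded (see \cite[\S2]{DL}). Any saddle $q$ of $f_{\la_0}$ has transverse homoclinic points \cite{BLS}, and so belongs to a basic set $\La$ of an iterate of $f_{\la_0}$. The periodic points of $\La$ are saddles, so that their continuations form a branched motion. Since $k=2$, the set $\La$ is Zariski dense. By Proposition \ref{PropSaddle}, the continuation of $q$ is a saddle for every parameter.

This is the implication $\mathrm{(VI)}\Rightarrow\mathrm{(I)}$ of \cite[\S2.2]{CD}. The implications $\mathrm{(I)}\Rightarrow\dots\Rightarrow\mathrm{(VI)}$ are proved there for arbitrary families, condition (V) being the existence of a branched holomorphic motion of $J^*$.
\end{proof}

\end{document}
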